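\documentclass[a4paper,11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\iu}{\mathrm{i}}
\allowdisplaybreaks

\title{\bf On Approximating Statistical Distances by Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative approximation schemes for the total variation distance (TV distance) are known for a growing list of probabilistic models. We ask when efficient inference is by itself enough to approximate a distance, and we prove the following.
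\begin{enumerate}
\item For fully observed models, exact inference is enough. If the partition function of a log-linear family is computable in polynomial time, then the TV distance between any two of its members has a \emph{deterministic} fully polynomial-time approximation scheme (FPTAS). So does every $f$-divergence with power-law behavior. No assumption is made on treewidth, correlation decay, or marginals. This covers planar zero-field Ising models at all temperatures, planar dimer models, and weighted spanning trees, and it derandomizes the known reduction from TV distance to inference in Bayes nets.
\item One hidden variable singles out the TV distance. For mixtures of product distributions, such an $f$-divergence has a randomized approximation scheme if it has the same exponents as the TV distance. Otherwise it is $\NP$-hard to approximate. The hard cases include KL, Hellinger, and Chi-square.
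\item The TV distance between two arbitrary probabilistic context-free grammars, on strings of length $n$, can be approximated in randomized time $2^{O(\sqrt{n\log n})}$ times a polynomial.
\end{enumerate}
\end{abstract}

\section{Introduction}

A probabilistic model describes a distribution over an exponentially large domain by a short list of parameters. Two basic tasks for such models are \emph{inference}, which sums the weights of the outcomes of one model, and \emph{comparison}, which measures how far apart two models are. The standard measure for the second task is the total variation distance,
\[
\dtv(P,Q)=\frac12\sum_x|P(x)-Q(x)|.
\]

Bhattacharyya, Gayen, Meel, Myrisiotis, Pavan, and Vinodchandran~\cite{BGM23} showed that exact comparison is much harder than inference: computing $\dtv$ is $\#\mathsf P$-complete already for product distributions, for which the KL, Hellinger, and Chi-square divergences have closed forms. They therefore turned to \emph{relative} approximation. They asked whether it can be done deterministically, for which models it is possible, and what happens for other distances.

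Relative approximation is difficult because the distance may be exponentially small and may come from exponentially rare outcomes. Later algorithms overcome this with some special property of the model. They build a coupling along a directed graph, compress the model along a tree, or assume that all marginals are bounded away from zero. Yet many tractable models have none of these properties. A planar spin glass at low temperature, for instance, is tractable only because its partition function is a Pfaffian. This leads to the following question.
\begin{quote}
If inference is efficient for a class of models, can the distance between two of them be approximated efficiently?
\end{quote}

\subsection{Our Contributions}

\begin{enumerate}
\item {\bf We give a deterministic polynomial-time reduction from relative approximation of the TV distance to exact inference, for every fully observed log-linear family (Theorem~\ref{thm:main}).}
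This is our main result. The reduction uses the family only through its partition function, and it works for every \emph{regular} $f$-divergence (Definition~\ref{def:regular}). It gives an FPTAS for graphical models of logarithmic treewidth, planar zero-field Ising models, planar dimer models, and weighted spanning trees, all with arbitrary parameters (Corollary~\ref{cor:models}). For the last three classes we know of no earlier scheme at arbitrary parameters, even a randomized one. Exact inference cannot be replaced by approximate inference unless $\#\mathrm{BIS}$ has an FPRAS (Theorem~\ref{thm:bis}).

\item {\bf We classify all regular $f$-divergences on mixtures of product distributions (Theorem~\ref{thm:dichotomy}).}
Those with the exponents of the TV distance have an FPRAS. All others are $\NP$-hard to approximate within $2^{N^{1-\eta}}$, where $N$ is the input length and $\eta>0$ is any constant. The contrast found in~\cite{BGM23} is thus reversed by a single hidden variable: the divergences with closed forms for products become inapproximable, while the TV distance does not.

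\item {\bf We approximate the TV distance between arbitrary probabilistic context-free grammars in subexponential time (Theorem~\ref{thm:pcfg}).}
The grammars may be ambiguous and unrelated, so the entire parse tree is hidden. The algorithm again uses only inference. We do not obtain polynomial time here.
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and Section~\ref{sec:related} reviews earlier work. The hardness results are in Section~\ref{sec:hard}. Section~\ref{sec:det} proves the main theorem, and Section~\ref{sec:hidden} treats grammars. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\log=\log_2$, and $\U$ for the uniform distribution. Parameters are rationals written in binary. An \emph{FPTAS} is a deterministic algorithm that returns a value within a factor $1\pm\eps$ of the answer, in time polynomial in the input length and $1/\eps$. It must recognize the answers $0$ and $\infty$. An \emph{FPRAS} is a randomized algorithm that does so with probability at least $3/4$.

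Let $f:(0,\infty)\to[0,\infty)$ be convex with $f(1)=0$. Put $f_0=\lim_{t\to0}f(t)$ and $f_\infty=\lim_{t\to\infty}f(t)/t$. With the convention $\infty\cdot0=0$, the \emph{$f$-divergence} is
\begin{equation}\label{eq:Df}
D_f(P\|Q)=\sum_{x:P(x)Q(x)>0}Q(x)f\Big(\frac{P(x)}{Q(x)}\Big)+f_0\,Q(\{P=0\})+f_\infty\,P(\{Q=0\}).
\end{equation}
We consider those $f$ that behave like powers near $1$, $\infty$, and $0$, up to logarithmic factors.

\begin{definition}\label{def:regular}
Let $\alpha,\beta\ge1$ and $\gamma\ge0$ be rational, and put
\[
\mu(u)=\min(1,|u|)^\alpha,\qquad g(u)=\frac{f(e^u)}{e^{\beta u}+e^{-\gamma u}},\qquad \Lambda(u)=2+|u|+\big|\ln|u|\big|.
\]
We call $f$ \emph{regular of type $(\alpha,\beta,\gamma)$} if there is a constant $C$ such that
\[
\Lambda(u)^{-C}\mu(u)\le g(u)\le\Lambda(u)^C\mu(u)\qquad\text{for all }u\ne0,
\]
and if $f(t)$ for rational $t$, as well as $f_0$ and $f_\infty$ when finite, can be computed to $b$ bits in time polynomial in $b$ and the length of $t$.
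\end{definition}

The function $f$ is always fixed. Some examples follow.
\begin{center}
\begin{tabular}{lll}
Divergence & $f(t)$ & Type\\ \hline
TV distance & $|t-1|/2$ & $(1,1,0)$\\
Squared Hellinger & $(\sqrt t-1)^2/2$ & $(2,1,0)$\\
KL & $t\ln t-t+1$ & $(2,1,0)$\\
Jensen--Shannon & $\frac12\big(t\ln t-(t+1)\ln\frac{t+1}2\big)$ & $(2,1,0)$\\
Chi-square & $(t-1)^2$ & $(2,2,0)$\\
$\chi^s$, rational $s\ge1$ & $|t-1|^s$ & $(s,s,0)$
\end{tabular}
\end{center}
Functions that vanish on an interval, such as $\max(0,t-2)$, are not regular.

\begin{definition}
A \emph{log-linear family} with $d$ features and size bound $\Delta$ consists of a set $\Omega$ with $|\Omega|\le2^\Delta$ and a map $\varphi:\Omega\to\mathbb Z_{\ge0}^d$ with $\sum_i\varphi_i(x)\le\Delta$ for all $x$. Its \emph{partition function} is the polynomial
\[
Z(y)=\sum_{x\in\Omega}y^{\varphi(x)},\qquad\text{where }y^{\varphi(x)}=\prod_{i=1}^dy_i^{\varphi_i(x)}\text{ and }0^0=1.
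\]
Each $p\in\Q_{\ge0}^d$ with $Z(p)>0$ defines the \emph{member} $P(x)=p^{\varphi(x)}/Z(p)$.
\end{definition}

For example, a fully observed graphical model has one indicator feature for each entry of each of its tables.

A \emph{mixture of product distributions} on $\{0,1\}^n$ is a convex combination of product distributions. The number of components is part of the input. We use one result about mixtures.

\begin{lemma}[\cite{BCFM26}]\label{lem:bcfm}
There is an FPRAS for the TV distance between two mixtures of product distributions.
\end{lemma}

A \emph{grammar} $G$ over a fixed alphabet $\Sigma$ has rules $X\to YY'$ and $X\to a$ with nonnegative rational weights. Let $G_X(x)$ be the sum, over all parse trees of $x$ with root $X$, of the product of the rule weights. The \emph{distribution of $G$ on $\Sigma^n$} is proportional to $G_S(x)$, where $S$ is the start symbol. We assume that these weights are not all zero.

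\section{Related Work}\label{sec:related}

After~\cite{BGM23}, Feng, Guo, Jerrum, and Wang~\cite{FGJW23} gave an FPRAS for product distributions, and Feng, Liu, and Liu~\cite{FLL24} gave an FPTAS that extends to Markov chains. The connection to inference is due to Bhattacharyya et al.~\cite{BGM24}. Their reduction is randomized, and its coupling is specific to two Bayes nets on a common directed graph. Feng, Liu, and Yang~\cite{FLY25} and Feng and Fu~\cite{FF26} reduced the TV distance and other $f$-divergences of spin systems to sampling and approximate counting. For Ising models they assume a lower bound on the marginals.

Closest to our main theorem is the work of Li and Yang~\cite{LY26}, who obtain an FPTAS for bounded-degree spin systems in zero-free and correlation-decay regimes. They approximate a function of the log-likelihood ratio by a trigonometric polynomial, and they evaluate its terms as complex partition functions. We use the same idea. Their approximation is additive and has a single scale, so it needs a lower bound on the distance in terms of the parameters. No such bound holds in general. Our new ingredient is a short trigonometric sum with small \emph{relative} error across an exponential range (Lemma~\ref{lem:trig}). Fourier representations of divergences as functions of the log-likelihood ratio appear earlier in~\cite{Fug05,VZ12}.

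For mixtures with constantly many components, an FPRAS is due to Feng, Fu, Yang, and Zhang~\cite{FFYZ26} and an FPTAS to Fu~\cite{Fu26}. Bhattacharyya, Cormode, Fu, and Meel~\cite{BCFM26} proved Lemma~\ref{lem:bcfm} and extended it to circuits and tree automata over one common tree. A grammar sums over trees of all shapes and is not covered by their result. Without a length bound, computing distances between grammars is undecidable~\cite{HSN14}.

Our algorithm for grammars starts from a discrete form of Indyk's Cauchy sketch~\cite{Ind06}. Products of such sketches were used by Indyk and McGregor~\cite{IM08}. Li, Woodruff, and Yasuda~\cite{LWY21} sketch the $\ell_1$ norm of tensors with $m$ modes, with a factor $2^{O(m^2)}$ in the dimension. We avoid that factor by using the sketch only for crude estimates and refining them adaptively, in the spirit of Sinclair and Jerrum~\cite{SJ89}.

\section{The Hardness of Approximating Divergences}\label{sec:hard}

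The main theorem assumes that no variable is hidden and that inference is exact. This section shows that both assumptions are needed.

\subsection{A Dichotomy for Mixtures}

\begin{theorem}\label{thm:dichotomy}
Let $f$ be regular of type $(\alpha,\beta,\gamma)$. Consider the problem of computing $D_f(P\|Q)$ for two mixtures of product distributions that are promised to have full support. Let $N$ be the input length.
\begin{itemize}
\item[$(a)$] If $(\alpha,\beta,\gamma)=(1,1,0)$, then the problem has an FPRAS.
\item[$(b)$] Otherwise, for every $\eta>0$, it is $\NP$-hard to approximate within a factor $2^{N^{1-\eta}}$.
\item[$(c)$] If $\alpha>1$, then for every $0<\eta<(\alpha-1)/2$ it is $\NP$-hard to distinguish $D_f(P\|Q)\ge\dtv(P,Q)^{1+\eta}$ from $D_f(P\|Q)\le\dtv(P,Q)^{\alpha-\eta}$, even when $\dtv(P,Q)$ is given.
\end{itemize}
\end{theorem}

The squared Hellinger distance always lies between $\dtv^2/2$ and $\dtv$. By part $(c)$, it is hard even to tell which end of this range it is near.

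\paragraph{Proof overview:}
We build a mixture whose density is tiny exactly on the satisfying assignments of a formula. The TV distance charges the same for a perturbation wherever it occurs. A divergence with $\alpha>1$ charges far more where the density is tiny, and so it detects satisfiability.

\paragraph{Detailed proof:}
We treat hardness first.

\begin{proof}[Proof of parts $(b)$ and $(c)$]
Take a 3-CNF formula with $n$ variables and $k$ clauses, each on three distinct variables. The sample space consists of pairs $(x,z)\in\{0,1\}^n\times\{0,1\}$. Let $W$ choose a uniform clause, a uniform $x$ that violates it, and a uniform bit $z$. This is a mixture of $k$ product distributions. If $x$ violates $v(x)$ clauses, then $W(x,z)/\U(x,z)=8v(x)/k$.

Let $\ell=(n+k)^c$ for a large constant $c$, and let $\delta=2^{-\ell}$. Let $\U'$ be the product distribution in which $x$ is uniform and $z=1$ with probability $3/4$. Put
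\[
Q=(1-\delta)W+\delta\U,\qquad P=(1-\delta)W+\delta\U'.
\]
Both have full support, and $\dtv(P,Q)=\delta/4$. The ratio $Q/\U$ equals $\delta$ at satisfying assignments and lies in $[4/k,8]$ elsewhere. Below, $o(1)$ refers to $n+k\to\infty$. The factors $2^n$ and $\poly(k,\ell)$ are $\delta^{-o(1)}$.

\subparagraph{Case A: $\alpha>1$.}
If $x$ is satisfying, then $P/Q=3/2$ at $(x,1)$. Hence
\[
D_f(P\|Q)\ge2^{-n-1}\delta f(3/2)=\delta^{1+o(1)}.
\]
If the formula is unsatisfiable, then $|P/Q-1|\le\delta k/8$ everywhere. Convexity and regularity give
\[
D_f(P\|Q)\le\max_\pm f(1\pm\delta k/8)\le\delta^{\alpha-o(1)}.
\]
This proves $(c)$.

\subparagraph{Case B: $\beta>1$.}
If the formula is satisfiable, then $D_f(\U\|Q)\ge2^{-n}\delta f(1/\delta)\ge\delta^{1-\beta+o(1)}$. Otherwise $\U/Q\in[1/8,k/4]$ everywhere, and $D_f(\U\|Q)\le\poly(k)$.

\subparagraph{Case C: $\gamma>0$.}
If the formula is satisfiable, then $D_f(Q\|\U)\ge2^{-n}f(\delta)\ge\delta^{-\gamma+o(1)}$. Otherwise $D_f(Q\|\U)\le\poly(k)$.

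\medskip
In each case the gap is $2^{\Omega(\ell)}$, and $N=O(k(n+\ell))=O(\ell^{1+1/c})$. Taking $c>\max(2,1/\eta)$ proves $(b)$.
\end{proof}

\begin{proof}[Proof of part $(a)$]
For a nonempty prefix $u$, let $V(u)=\sum_v|P(uv)-Q(uv)|$. Let $P_u$ agree with $P$ on the strings that start with $u$, and let it put its remaining mass on one fixed string that does not. Define $Q_u$ using the same string. These are mixtures of product distributions, and
\[
2\dtv(P_u,Q_u)=V(u)+\Big|\sum_v\big(P(uv)-Q(uv)\big)\Big|.
\]
The last term is exactly computable and is at most $V(u)$. So Lemma~\ref{lem:bcfm} gives an FPRAS for $V(u)$. It also detects the case $P=Q$, in which we output $0$.

Otherwise, choosing one bit at a time as in~\cite{JVV86}, we can sample within any inverse polynomial TV error from the distribution $\pi(x)\propto|P(x)-Q(x)|$. Writing $t=P(x)/Q(x)$, we have
\[
D_f(P\|Q)=2\dtv(P,Q)\cdot\E_{x\sim\pi}\Big[\frac{f(t)}{|t-1|}\Big].
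\]
Here $t\neq1$ is a positive rational of polynomial length, so $\Lambda(\ln t)\le\poly(N)$. Since the type is $(1,1,0)$, the quantity in brackets lies between $1/\poly(N)$ and $\poly(N)$. Its mean can therefore be estimated to relative error $\eps$ from $\poly(N,1/\eps)$ samples.
\end{proof}

\subsection{Hardness under Approximate Inference}

A \emph{zero-field Ising model} has edge weights $\lambda_e>0$. It gives $\sigma\in\{\pm1\}^n$ the product of the weights of the edges whose endpoints disagree. It is \emph{ferromagnetic} if all $\lambda_e\le1$, and then its partition function has an FPRAS~\cite{JS93}. If external fields of both signs are added, then approximating the ferromagnetic partition function is as hard as $\#\mathrm{BIS}$, the problem of approximately counting independent sets in bipartite graphs~\cite{GJ07}.

\begin{theorem}\label{thm:bis}
An FPRAS for the TV distance between two ferromagnetic zero-field Ising models on a common graph yields an FPRAS for $\#\mathrm{BIS}$.
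\end{theorem}

\begin{proof}
Take a ferromagnetic model with fields. After rescaling, each vertex $v$ contributes a factor $\lambda_v\le1$ if it has the spin that its field disfavors, and $1$ otherwise. Add two vertices $s$ and $t$. Replace the field at $v$ by an edge of weight $\lambda_v$, to $s$ if the field favors $+1$ and to $t$ if not. Join $s$ and $t$ by an edge of weight $1$.

Call this zero-field model $P$. Let $Z$ be its partition function, and let $\rho=P(\sigma_s\ne\sigma_t)$. The original partition function is $\rho Z/2$, so it suffices to approximate $\rho$. By Griffiths' inequality, $\rho\le1/2$.

Obtain $Q$ by changing the weight of the edge $st$ to $1/2$. Then
\[
\dtv(P,Q)=\rho-\frac{\rho}{2-\rho}=\frac{\rho(1-\rho)}{2-\rho}.
\]
The derivative of $\ln\dtv(P,Q)$ with respect to $\ln\rho$ is $1-\rho/((1-\rho)(2-\rho))\ge1/3$. A relative approximation of the distance therefore gives one of $\rho$.
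\end{proof}

\section{Deterministic Approximation Schemes}\label{sec:det}

\subsection{A Reduction to Exact Inference}

\begin{theorem}\label{thm:main}
Let $f$ be regular. There is a deterministic algorithm with the following guarantee for every log-linear family. It is given $d$, $\Delta$, the parameters $p,q$ of two members $P,Q$, a number $\eps\in(0,1)$, and an oracle that evaluates $Z$ exactly at positive rational points. It outputs $D_f(P\|Q)$ to within a factor $1\pm\eps$. Its running time is polynomial in $d$, $\Delta$, $1/\eps$, and the bit length of $p$ and $q$.
\end{theorem}

\paragraph{Proof overview:}
Let $L(x)=\ln(P(x)/Q(x))$. The oracle lets us compute $\sum_xQ(x)e^{zL(x)}$ to polynomially many bits, even if $z$ has an exponentially large imaginary part. It is therefore enough to approximate the function $g$ of Definition~\ref{def:regular} by a short sum of exponentials $e^{\iu\omega u}$.

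The values of $L$ may be exponentially small, and we do not know which magnitude carries the distance. We need small relative error at all magnitudes at once. We cut $g$ into dyadic pieces, and we approximate the piece at scale $r$ by a trigonometric polynomial whose period is only polynomially larger than $r$. This keeps the degree polynomial, but it creates two errors. At much smaller arguments, the approximation error would overwhelm $g$. A factor that vanishes at zero removes it. At much larger arguments, there are up to exponentially many periodic copies of the piece. These can be left in place, because $g$ is already much larger there than any one copy.

\paragraph{Detailed proof:}
We start with a discrete form of the classical de la Vall\'ee Poussin means.

\begin{lemma}\label{lem:vp}
Let $G:\R\to\R$ be $2\pi$-periodic and $\ell$-Lipschitz, and let $J\ge1$ be an integer. Put $\theta_j=2\pi j/(J+2)$, $c_J=4^{-J}\binom{2J}{J}$, and
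\[
F(\theta)=\sum_{j=0}^{J+1}w_j(\theta)G(\theta_j),\qquad w_j(\theta)=\frac{\cos^{2J}((\theta-\theta_j)/2)}{(J+2)c_J}.
\]
Then $F$ is a trigonometric polynomial of degree at most $J$, with $|F|\le\sup|G|$ and $|F-G|\le\pi\ell/\sqrt J$.
\end{lemma}

\begin{proof}
The function $\cos^{2J}(\theta/2)$ has degree $J$ and constant term $c_J$. Averaging a trigonometric polynomial of degree at most $J+1$ over $J+2$ equally spaced points gives its constant term. Hence $\sum_jw_j(\theta)=1$ and
\[
\sum_jw_j(\theta)\sin^2\frac{\theta-\theta_j}2=1-\frac{c_{J+1}}{c_J}=\frac1{2J+2}.
\]
The distance between $\theta$ and $\theta_j$ on the circle is at most $\pi|\sin((\theta-\theta_j)/2)|$. The error bound now follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the core of the reduction.

\begin{lemma}\label{lem:trig}
Let $f$ be regular, let $B\ge2$ be a power of two, and let $\eps\in(0,1)$. There is a real-valued function $T(u)=\sum_jb_je^{\iu\omega_ju}$ with $\poly(B,1/\eps)$ terms such that $T(0)=0$ and
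\[
|T(u)-g(u)|\le\eps\,g(u)\qquad\text{whenever }2^{-B}\le|u|\le B.
\]
The $\omega_j$ are rational, and $|b_j|\le\poly(B)$. The $\omega_j$, and the $b_j$ to $b$ bits, can be computed in time $\poly(B,1/\eps,b)$.
\end{lemma}

\begin{proof}
We first record the properties of $g$ that we need.

\begin{claim}\label{clm:A}
There is an $A=\poly(B)$, $A\ge1$, such that for $2^{-B-1}\le|u|\le2B$ we have $\mu(u)/A\le g(u)\le A\mu(u)$ and, almost everywhere, $|g'(u)|\le A\mu(u)/|u|$.
\end{claim}

\begin{proof}
In this range $\Lambda(u)=O(B)$, which gives the bounds on $g$. Let $t=e^u$ and $\tau=\min(1,|u|)/2$. Since $f$ is convex and nonnegative,
\[
-\frac{f(te^{-\tau})}{1-e^{-\tau}}\le tf'(t)\le\frac{f(te^\tau)}{e^\tau-1}.
\]
Both denominators are at least $\tau/2\ge|u|/(8B)$. By regularity, both numerators are at most $\poly(B)\mu(u)(e^{\beta u}+e^{-\gamma u})$. Finally, the logarithmic derivative of $e^{\beta u}+e^{-\gamma u}$ has absolute value at most $\max(\beta,\gamma)\le O(B)/|u|$. The quotient rule gives the bound on $g'$.
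\end{proof}

\subparagraph{The pieces.}
Let $\lambda$ vanish outside $(1/2,2)$, equal $1$ at $1$, and be linear on $[1/2,1]$ and on $[1,2]$. Let $r$ range over the powers of two in $[2^{-B},B]$. There are at most $3B$ of them. Put
\[
g_r(u)=g(u)\,\lambda(|u|/r).
\]
Then $\sum_rg_r(u)=g(u)$ for $2^{-B}\le|u|\le B$. A convex function is locally Lipschitz, so Claim~\ref{clm:A} shows that $0\le g_r\le A\mu(2r)$ and that $g_r$ is $(4A\mu(2r)/r)$-Lipschitz.

\subparagraph{The construction.}
Set
\[
a=\lceil\alpha\rceil,\qquad\eta=\frac{\eps}{3AB},\qquad R=\Big\lceil\frac{32aAB}{\eta}\Big\rceil,\qquad\delta=\frac{\eta}{2R^a}.
\]
Fix $r$, and write $\theta=u/(Rr)$. Let $G_r$ be the $2\pi$-periodic function that equals $g_r(Rr\theta)$ for $|\theta|\le\pi$. It vanishes near $\pm\pi$, so it is Lipschitz with constant $4AR\mu(2r)\le2^{a+2}AR\mu(r)$.

Apply Lemma~\ref{lem:vp} with $J=\lceil(2^{a+4}AR/\delta)^2\rceil$. We get a trigonometric polynomial $F_r$ such that
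\begin{equation}\label{eq:Fr}
|F_r(\theta)|\le A\mu(2r)\ \text{ for all }u,\qquad|F_r(\theta)-g_r(u)|\le\delta\mu(r)\ \text{ for }|u|\le Rr.
\end{equation}
Define
\[
\kappa(\theta)=\big(1-\cos^{2R^3}(\theta/2)\big)^a\in[0,1],\qquad T_r(u)=\kappa(\theta)F_r(\theta),\qquad T=\sum_rT_r.
\]
Since $\kappa(0)=0$, we have $T(0)=0$. We now show that
\begin{equation}\label{eq:piece}
|T_r(u)-g_r(u)|\le\eta\,\mu(u)\qquad\text{for }2^{-B}\le|u|\le B.
\end{equation}

\subparagraph{Case A: $|u|\le r/2$.}
Here $g_r(u)=0$. We have $1-\cos^{2R^3}(\theta/2)\le R^3\theta^2/4\le(R|u|/r)^2$. Hence $\kappa(\theta)\le\min(1,R|u|/r)^{2a}\le(R|u|/r)^\alpha$. Also $(|u|/r)\min(1,r)\le\min(1,|u|)$. By~\eqref{eq:Fr},
\[
|T_r(u)|\le(R|u|/r)^\alpha\,\delta\mu(r)\le R^\alpha\delta\mu(u)\le\eta\mu(u).
\]

\subparagraph{Case B: $r/2<|u|\le Rr$.}
Here $1/(2R)<|\theta|\le1$. Using $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, we get
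\[
1-\kappa(\theta)\le ae^{-R^3\theta^2/4}\le ae^{-R/16}\le16a/R.
\]
Moreover $\mu(r)\le2^a\mu(u)$ and $g_r(u)\le A\mu(u)$. Therefore
\[
|T_r(u)-g_r(u)|\le|F_r(\theta)-g_r(u)|+(1-\kappa(\theta))g_r(u)\le\Big(2^a\delta+\frac{16aA}R\Big)\mu(u)\le\eta\mu(u).
\]

\subparagraph{Case C: $|u|>Rr$.}
This range contains the periodic copies. Again $g_r(u)=0$. Since $|u|\le B$, we have $2r<2|u|/R\le(2B/R)\min(1,|u|)$. As $\alpha\ge1$ and $2B/R\le1$, it follows that $\mu(2r)\le(2B/R)\mu(u)$. By~\eqref{eq:Fr},
\[
|T_r(u)|\le A\mu(2r)\le\frac{2AB}R\,\mu(u)\le\eta\mu(u).
\]

\medskip
Summing~\eqref{eq:piece} over $r$ gives $|T(u)-g(u)|\le3B\eta\mu(u)\le\eps g(u)$.

Each $T_r$ is a trigonometric polynomial in $u/(Rr)$ of degree at most $J+aR^3=\poly(B,1/\eps)$. Its coefficients are bounded by $\sup|T_r|\le A$. They are explicit sums of polynomially many products of rationals, roots of unity, and values of $g_r$. Hence they can be computed to $b$ bits in the stated time.
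\end{proof}

The oracle accepts only positive points, and we need complex ones.

\begin{lemma}\label{lem:complex}
For $v,w\in\Q^d$, the number $Z(v+\iu w)$ can be computed exactly in polynomial time from $2\Delta+1$ values of $Z$ at positive rational points.
\end{lemma}

\begin{proof}
Let $K=1+\max_j(|v_j|+|w_j|)$ and $y_j(s)=v_j+sw_j+K(1+s^2)$. The point $y(s)$ is positive for $s=0,1,\dots,2\Delta$, and $y(\iu)=v+\iu w$. The polynomial $Z(y(s))$ has degree at most $2\Delta$. Interpolate it and evaluate it at $s=\iu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\eps\le1/8$. From the size of the input we can compute a polynomially bounded power of two $B$ such that every $P(x)$ and $Q(x)$ is a fraction with denominator at most $2^{B/2}$. Let $\Omega'=\{x:P(x)Q(x)>0\}$. For $x\in\Omega'$, the number $e^{L(x)}$ is a ratio of two positive integers that are at most $2^B$. So either $L(x)=0$ or $2^{-B}\le|L(x)|\le B$.

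For $z\in\mathbb C$, put $y_j(z)=p_j^zq_j^{1-z}$ if $p_jq_j>0$, and $y_j(z)=0$ otherwise. Then
\begin{equation}\label{eq:H}
H(z):=\sum_{x\in\Omega'}Q(x)e^{zL(x)}=\frac{Z(y(z))}{Z(p)^zZ(q)^{1-z}}.
\end{equation}
By Lemma~\ref{lem:complex}, we can compute $Z(p)$, $Z(q)$, $H(0)$, and $H(1)$ exactly. The last two terms of~\eqref{eq:Df} are $f_0(1-H(0))$ and $f_\infty(1-H(1))$. So we can tell whether each is zero or infinite, and otherwise approximate it to relative error $\eps$.

It remains to approximate the first term,
\[
S=\sum_{x\in\Omega'}Q(x)\big(e^{\beta L(x)}+e^{-\gamma L(x)}\big)g(L(x)).
\]
Let $S'$ be the same sum with $g$ replaced by the function $T$ of Lemma~\ref{lem:trig}. Every summand of $S$ is nonnegative and changes by a factor within $1\pm\eps$. Thus $|S'-S|\le\eps S$. Expanding $T$ gives
\begin{equation}\label{eq:S}
S'=\sum_jb_j\big(H(\beta+\iu\omega_j)+H(-\gamma+\iu\omega_j)\big).
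\end{equation}

We now account for precision. By Claim~\ref{clm:A}, either $S=0$ or $S\ge s_0:=2^{-(\lceil\alpha\rceil+1)B}/A$. Each argument $z$ in~\eqref{eq:S} has a constant real part and a rational imaginary part of polynomial length. Hence each power in~\eqref{eq:H} has modulus between $2^{-\poly}$ and $2^{\poly}$, and it can be computed to polynomially many bits in polynomial time.

The polynomial $Z$ has degree at most $\Delta$ and coefficient sum at most $2^\Delta$. It is therefore $2^{\poly}$-Lipschitz near the points $y(z)$. We round these points to polynomially many bits and apply Lemma~\ref{lem:complex}. In this way we compute a real number $\widehat S$ with $|\widehat S-S'|\le\eps s_0$ in polynomial time.

If $S=0$, then $\widehat S<s_0/2$. Otherwise $|\widehat S-S|\le2\eps S$, and so $\widehat S>s_0/2$. We use $0$ in the first case and $\widehat S$ in the second. Rescaling $\eps$ finishes the proof.
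\end{proof}

\subsection{Algorithms for Specific Models}

\begin{corollary}\label{cor:models}
The TV distance, and every other regular $f$-divergence, has an FPTAS for each of the following inputs.
\begin{itemize}
\item[$(a)$] Two Bayes nets on a common DAG, taken from any class of DAGs on which $\Pr[X_1\in S_1,\dots,X_n\in S_n]$ is computable in polynomial time for Bayes nets with one extra alphabet symbol.
\item[$(b)$] Two fully observed graphical models on $n$ variables over a fixed alphabet, such that the union of their (moral) graphs has treewidth $O(\log n)$.
\item[$(c)$] Two zero-field Ising models on a common planar graph, with arbitrary positive edge weights.
\item[$(d)$] Two distributions on the perfect matchings of a planar graph, or on the spanning trees of any graph, with probabilities proportional to products of nonnegative edge weights.
\end{itemize}
\end{corollary}

\begin{proof}
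It suffices to evaluate $Z$ at positive rational points $y$.

For $(a)$, the features are the entries of the conditional probability tables. Choose $K$ so that every row of the tables $y/K$ sums to at most $1$. Give the missing mass of each row to a new symbol $\bot$, and let a variable equal $\bot$ whenever one of its parents does. This is a Bayes net on the same DAG, and $Z(y)=K^n\Pr[X_i\ne\bot\text{ for all }i]$.

For $(b)$, take the table entries of both models as features. Each model gives weight $1$ to the features of the other. The junction tree algorithm computes $Z$.

For $(c)$ and $(d)$, there is one feature per edge. The partition functions are computed by the methods of Fisher~\cite{Fis66} and Kasteleyn~\cite{Kas67}, and by the matrix-tree theorem.
\end{proof}

\section{Randomized Approximation with Hidden Variables}\label{sec:hidden}

With hidden variables, Theorem~\ref{thm:dichotomy} leaves only divergences of the type of the TV distance. For the TV distance, inference still gives a large saving over enumeration.

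\begin{theorem}\label{thm:pcfg}
There is a randomized algorithm that, given two grammars of total size $s$ and a length $n$, approximates the TV distance between their distributions on $\Sigma^n$ to within a factor $1\pm\eps$, with probability at least $3/4$. Its running time is $2^{O(\sqrt{n\log n})}\poly(s,1/\eps)$.
\end{theorem}

This follows from a general reduction. For $h:[M]^m\to\Q$ and $\xi_1,\dots,\xi_m\in\Q^M$, write
\[
h[\xi_1,\dots,\xi_m]=\sum_xh(x)\prod_{t=1}^m\xi_t(x_t).
\]
When $h=P-Q$, this is the difference of two weighted inference queries, one for each model.

\begin{theorem}\label{thm:oracle}
Let $M\ge4$ be a power of two. Given an oracle for $h[\cdot]$, one can approximate $\|h\|_1$ to within a factor $1\pm\eps$, with probability at least $3/4$. The running time is $(\log M)^{O(m)}$ times a polynomial in $M$, $1/\eps$, and the length of the oracle's answers. The queries have entries of length $O(\log M)$.
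\end{theorem}

\paragraph{Proof overview:}
Heavy-tailed random vectors $\xi_t$ reveal $\|h\|_1$ up to a factor $O(\log M)$ per variable. The same holds after a prefix is fixed. These crude estimates guide a sampling process whose output is unbiased and has small variance. The loss per variable is only logarithmic in $M$, so for grammars it pays to merge many letters into one variable.

\paragraph{Detailed proof:}
Let $\xi\in\Q^M$ have independent entries $\xi(a)=\sigma_aM/U_a$, where $\sigma_a$ is a uniform sign and $U_a$ is uniform in $[M]$. Note that $\E|\xi(a)|\le1+\ln M\le2\log M$.

\begin{lemma}\label{lem:sketch}
Let $\xi_1,\dots,\xi_m$ be independent copies of $\xi$, and let $Y=h[\xi_1,\dots,\xi_m]$. Then
\[
\E|Y|\le(2\log M)^m\|h\|_1\qquad\text{and}\qquad\E\min(1,|Y|)\ge8^{-m}\min(1,\|h\|_1).
\]
\end{lemma}

\begin{proof}
The first bound is the triangle inequality. We prove the second by induction on $m$. Since $\min(1,cy)\ge\min(1,c)\min(1,y)$ for $c,y\ge0$, we may assume $\|h\|_1=1$.

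Let $m=1$. The events $|h(a)\xi(a)|\ge1/2$ are independent and have probabilities $\min(1,\lfloor2M|h(a)|\rfloor/M)$. These probabilities sum to at least $1$. So some event occurs with probability at least $1-1/e>1/2$. Condition on all the $U_a$, pick an $a$ whose event occurs, and fix the other signs. At least one value of $\sigma_a$ gives $|Y|\ge1/2$. Thus $\E\min(1,|Y|)\ge1/8$.

Let $m>1$. Put $h_a=h(a,\cdot)$, $V_a=\|h_a\|_1$, and $Y_a=h_a[\xi_2,\dots,\xi_m]$. Then $Y=\sum_a\xi_1(a)Y_a$ and $\sum_aV_a=1$. Using the case $m=1$, then concavity, and then the induction hypothesis,
\[
\E\min(1,|Y|)\ge\frac18\,\E\min\Big(1,\sum_a|Y_a|\Big)\ge\frac18\sum_{a:V_a>0}V_a\,\E\min\Big(1,\frac{|Y_a|}{V_a}\Big)\ge8^{-m}.\qedhere
\]
\end{proof}

For a prefix $u$, let $V(u)=\|h(u,\cdot)\|_1$. Put $\Gamma=192(128\log M)^m$.

\begin{lemma}\label{lem:crude}
With $O(8^m\log(2/\delta))$ queries, one can compute a number $\widetilde V(u)$, equal to zero or to a power of two, such that $V(u)\le\widetilde V(u)\le\Gamma V(u)$ with probability at least $1-\delta$.
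\end{lemma}

\begin{proof}
Use indicator vectors for the positions of $u$ and copies of $\xi$ elsewhere, and let $Y$ be the answer. If $u$ has length $m$, then $|Y|=V(u)$. If $V(u)=0$, then $Y=0$. Otherwise Lemma~\ref{lem:sketch}, applied to $h(u,\cdot)/V(u)$, shows that $|Y|\ge8^{-m}V(u)/2$ with probability at least $8^{-m}/2$.

Sum $6\cdot8^m$ independent copies of $|Y|$ and multiply by $2\cdot8^m$. The result is below $V(u)$ with probability at most $e^{-3}<1/8$. Its mean is at most $\Gamma V(u)/16$, so it exceeds $\Gamma V(u)/2$ with probability at most $1/8$. Take the median of $O(\log(2/\delta))$ repetitions. If it is nonzero, round it up to a power of two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $K=\lceil20m\Gamma/\eps^2\rceil$. At stage $t$ we hold a list of pairs $(u,w)$, where $u\in[M]^t$ and $w>0$. Let $S_t=\sum wV(u)$, summed over the list. Initially the list holds the empty prefix with weight $1$, so $S_0=\|h\|_1$.

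To advance, form the candidates $(ua,w)$ for all pairs in the list and all $a\in[M]$. Compute $\widetilde V(ua)$ for each of them, and let $W=\sum w\widetilde V(ua)$. If $W=0$, output $0$. Otherwise draw $K$ candidates independently, with probabilities $w\widetilde V(ua)/W$. Give each drawn candidate the new weight $W/(K\widetilde V(ua))$. At stage $m$ output $S_m$, which is computable because $V(x)=|h(x)|$.

There are at most $mKM$ estimates, and we take $\delta=1/(20mKM)$ in Lemma~\ref{lem:crude}. For the analysis, replace every estimate that violates its bounds by one that satisfies them. This changes the run with probability at most $1/20$.

Condition on the list and the estimates at stage $t$. Since $V(u)=\sum_aV(ua)$, each draw contributes $S_t/K$ to $S_{t+1}$ in expectation. Its contribution is at most $W/K\le\Gamma S_t/K$. Hence $S_{t+1}$ has conditional mean $S_t$ and conditional variance at most $\Gamma S_t^2/K$. It follows that $\E S_m=S_0$ and
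\[
\mathrm{Var}(S_m)\le\big((1+\Gamma/K)^m-1\big)S_0^2\le\eps^2S_0^2/10.
\]
By Chebyshev's inequality, $|S_m-S_0|\le\eps S_0$ with probability at least $9/10$.

The nonzero estimates are powers of two, so the bit lengths of the weights grow only additively from stage to stage. The draws can be made by rejection sampling, cut off so that the total failure probability is at most $1/20$. Since $K=(\log M)^{O(m)}/\eps^2$, the time bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcfg}]
Assume $n\ge2$. Cut the positions into $m=\lceil n/b\rceil$ consecutive blocks of length at most $b=\lceil\sqrt{n\log n}\rceil$. Regard each block as one variable with values in $[M]$, where $M=2^{O(b)}$ is a power of two and unused values have probability zero. Let $h=P-Q$.

We implement the oracle by the usual intersection of a grammar with an automaton. The product of the values of $\xi_1,\dots,\xi_m$ on the blocks of $x$ equals a matrix product $A_1(x_1)\cdots A_n(x_n)$ of dimension at most $M$. The state stores the part of the current block that has been read. At the end of block $t$, the factor from $\xi_t$ is applied and the state is reset.

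For a nonterminal $X$ and $0\le i<j\le n$, let
\[
I_X(i,j)=\sum_{x\in\Sigma^{j-i}}G_X(x)\,A_{i+1}(x_1)\cdots A_j(x_{j-i}).
\]
These matrices are immediate for $j=i+1$. For $j>i+1$ they satisfy
\[
I_X(i,j)=\sum_{X\to YY'}\mathrm{weight}(X\to YY')\sum_{i<l<j}I_Y(i,l)\,I_{Y'}(l,j).
\]
So the scalar $I_S(0,n)$ can be computed exactly in time $\poly(s,n,M)$. Taking all $\xi_t\equiv1$ gives the normalizing constant. Doing this for both grammars gives $h[\xi_1,\dots,\xi_m]$.

By Theorem~\ref{thm:oracle}, the total time is $2^{O(m\log b+b)}\poly(s,n,1/\eps)$, which is the claimed bound.
\end{proof}

\section{Conclusion}\label{sec:concl}

For fully observed log-linear families, exact inference yields a deterministic approximation scheme for every regular $f$-divergence (Theorem~\ref{thm:main}). Approximate inference does not suffice unless $\#\mathrm{BIS}$ has an FPRAS (Theorem~\ref{thm:bis}). Once a variable is hidden, every regular divergence whose type differs from that of the TV distance becomes $\NP$-hard to approximate (Theorem~\ref{thm:dichotomy}). For the TV distance itself, our answer in the presence of hidden variables is incomplete (Theorem~\ref{thm:pcfg}). Three questions remain.
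\begin{enumerate}
\item Is there an FPRAS for the TV distance between arbitrary grammars, or between arbitrary smooth and decomposable circuits?
\item Can the FPRAS for mixtures with polynomially many components be derandomized, as asked in~\cite{Fu26}?
\item For which families does Theorem~\ref{thm:main} extend to divergences such as $f(t)=\max(0,t-2)$, which arise in differential privacy?
\end{enumerate}

\end{document}
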